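\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[subsubsection]{Remark}
\newtheorem{Assump}[subsubsection]{Assumption}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\ql}{\mathbb{Q}_{\ell}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\ovfp}{\overline{\mathbb{F}}_p}
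\newcommand{\af}{\mathbb{A}_f}
\newcommand{\afp}{\mathbb{A}_f^p}
\newcommand{\gder}{G^{\mathrm{der}}}
\newcommand{\gab}{G^{\mathrm{ab}}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\shk}{\mathrm{Sh}_{K^p}}
\newcommand{\ig}{\mathrm{Ig}}
\newcommand{\igk}{\mathrm{Ig}_{K^p}}
\newcommand{\xmub}{X_{\mu}(b)}

\title{Irreducibility of Igusa varieties via Jordan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of van Hoften and Xiao describing the irreducible components of Igusa varieties of Hodge type. Reductions of special points provide fixed points for a dense set of symmetries of the Igusa tower, and Jordan's theorem on finite groups turns these fixed points into large monodromy. The proof needs neither monodromy groups of isocrystals nor the trace formula. It works at very special parahoric level, and it removes the hypothesis that $J_b^{\mathrm{der}}$ has no compact factors.
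\end{abstract}
\maketitle

\section{Introduction}
Over the ordinary locus of a modular curve in characteristic $p$, the \'etale part of the universal $p$-divisible group defines a $\zp^{\times}$-torsor. Igusa \cite{Igusa} proved that this torsor is irreducible, and Hida \cite{Hida} found the following explanation. Take an ordinary elliptic curve over $\ovfp$ and an element of its endomorphism algebra that has norm one and is a unit at $p$. This element gives a Hecke operator in $\operatorname{SL}_2(\afp)$ and a deck transformation in $\zp^{\times}$, whose product fixes a point of the tower with full level away from $p$. The Hecke operator cannot move connected components, so the deck transformation preserves the component of that point. Finally, the deck transformations obtained in this way are dense in $\zp^{\times}$.

For a general Igusa variety the deck group is not abelian, and there need not be a single point with so many symmetries. The purpose of this note is to show that Hida's argument still suffices, provided that the point is allowed to depend on the deck transformation.

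\subsection{Main results}
Consider a Shimura datum $(G,X)$ of Hodge type, a prime $p>2$, a hyperspecial subgroup $K_p\subset G(\qp)$ and a sufficiently small (in particular neat) compact open subgroup $K^p\subset G(\afp)$. Write $\shk$ for a geometric special fibre at $p$ of the canonical integral model of level $K^pK_p$. Let $\nu:G\to\gab$ be the quotient by the derived group $\gder$, and let $\gab(\zp)$ be the group of integral points of the connected N\'eron model of $\gab_{\qp}$.

Let $C$ be a central leaf in the Newton stratum of a class $[b]$. The Igusa variety $\igk$ is a torsor over the perfection of $C$ under a compact open subgroup $H_C$ of the twisted centraliser $J_b(\qp)$. The map $\nu$ induces a homomorphism $H_C\to\gab(\zp)$.

\begin{mainThm}\label{Thm:Main}
Suppose that $\gder$ is simply connected and $\Q$-simple, and that $[b]$ is not basic. Then
\[
\pi_0(\igk)\to\pi_0(\shk)
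\]
is onto, and each of its fibres is isomorphic to $\gab(\zp)$ as an $H_C$-set.
\end{mainThm}

Central leaves are smooth, so connected and irreducible components agree here. Dividing by $H_C$ gives the components of the leaf.

\begin{Cor}
In the situation of Theorem \ref{Thm:Main}, every fibre of $\pi_0(C)\to\pi_0(\shk)$ is in bijection with $\gab(\zp)/\nu(H_C)$.
\end{Cor}

Theorem \ref{Thm:Main} is due to van Hoften and Xiao \cite[Theorem 1]{vHX}, who assume in addition that $J_b^{\mathrm{der}}$ has no compact factors. We also prove their general version at very special level \cite[Theorem 6.0.4]{vHX}, again without that hypothesis; see Theorem \ref{Thm:Main2}.

Earlier cases were settled by Ribet \cite{Ribet} and Hida \cite{Hida} over ordinary loci, and by Chai and Oort \cite{ChaiOort} for Siegel modular varieties. We know of two proofs for general data of Hodge type. Van Hoften and Xiao first find the Zariski closure of the $p$-adic monodromy group, using D'Addezio's independence theorem for monodromy groups and his proof of the parabolicity conjecture \cite{DAddezioI,DAddezioII}. This takes care of $J_b^{\mathrm{der}}(\qp)$. They treat the remaining abelian quotient by Hida's method, together with a theorem on generating $p$-adic groups by tori. Kret and Shin \cite{KretShin} work at hyperspecial level, where they need no hypothesis on compact factors. They compute $H^0$ of the Igusa variety from a stabilised point-counting formula and an asymptotic analysis of the trace formula.

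\begin{Rem}
Our argument is closest to \cite[Section 4]{vHX}, and it starts from the same foundations as that paper: the constructions of Hamacher--Kim \cite{HK}, two lemmas of Kisin--Madapusi Pera--Shin \cite{KMPS}, and van Hoften's results \cite{vH} on uniformisation and on the components of Ekedahl--Oort strata. These are stated where they are used, and none of them concerns the monodromy of the Igusa tower. As in \cite{vHX}, the connectedness of one particular leaf is a hypothesis of the general theorem, and the result on Ekedahl--Oort strata serves only to verify it. (Kret and Shin do not need this input.)

What is no longer needed is both theorems of D'Addezio, the comparison of Igusa monodromy with crystalline monodromy, the generation theorem of \cite[Section 5]{vHX}, the parahoric subgroups of $J_b(\qp)$, and the existence of maximal tori with weak approximation.
\end{Rem}

\subsection{Strategy}
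\subsubsection{Setup} The Igusa variety depends only on $[b]$. Following \cite{vHX}, we view it over a distinguished leaf, which has the same components as $\shk$. Let $H$ be the deck group for this leaf and $H'$ the kernel of $\nu$ on $H$. The task is to show that the stabiliser in $H$ of a component of the Igusa variety is $H'$. The upper bound follows from the Chebotarev density theorem (Section \ref{Sec:Monodromy}).

\subsubsection{Outline of the proof} For the lower bound we pass to infinite level away from $p$. In Section \ref{Sec:Fixed} we show that every $h$ in a dense subset of $H$ has a fixed point on the Igusa variety after composition with a prime-to-$p$ Hecke operator. It is essential to reach every conjugacy class of maximal tori in $J_b$, whereas \cite{vHX} controls tori only up to isomorphism. This is the role of Lemma \ref{Lem:Local}.

We do not know on which component the fixed point lies, but this does not matter. The elements of $H$ that preserve a given component up to Hecke operators form a subgroup whose conjugates have dense union. By Jordan's theorem, the subgroup is itself dense. Thus the Hecke orbit of any one component is dense among the components above a component of $\shk$.

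For $h\in H'$, the Hecke operators can be chosen so that in the limit they move no component. Hence $h$ fixes one component. It commutes with the Hecke operators, so it fixes them all. Section \ref{Sec:Main} contains this argument.

\section{Shimura varieties and Igusa varieties}\label{Sec:Notation}
This section fixes notation and states the geometric results that we quote. Let $(G,X)$ be of Hodge type with reflex field $E$, and let $p>2$. \textbf{Throughout, $\gder$ is simply connected, $G_{\qp}$ is quasi-split and tamely ramified, $K_p=\mathcal{G}(\zp)$ is a connected very special parahoric subgroup, and $K^p$ is sufficiently small and neat.} This is the setting of \cite[Section 6]{vHX}, and it includes hyperspecial level.

We fix an embedding $\iota_0$ of $\qbar\subset\mathbb{C}$ into $\qpbar$, and use it to view the class $\{\mu\}$ of Hodge cocharacters over $\qpbar$. Put $\zpbr=W(\ovfp)$ and $\qpbr=\zpbr[1/p]$, with Frobenius $\sigma$. Let $\Gamma=\gal(\qpbar/\qp)$, with inertia subgroup $I$.

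\subsection{Integral models}
Choose a Hodge embedding $G\subset\operatorname{GSp}(V)$, a lattice $V_p\subset V\otimes\qp$, and tensors $s_\alpha$ cutting out $\mathcal{G}$ in $\operatorname{GL}(V_p)$, as in \cite{KisinPappas}. Let $\mathbf{Sh}_K$ be the Shimura variety of level $K=K^pK_p$, let $\shk$ be the fibre over $\ovfp$ of its integral model, and let $\sh=\varprojlim_{K^p}\shk$.

\subsubsection{Tensors}\label{Sec:Tensors}
A point $z\in\sh(\ovfp)$ gives a polarised abelian variety $A_z$ up to prime-to-$p$ isogeny and a level structure $\eta_z:V\otimes\afp\simeq V^pA_z$. Let $\D_z$ be the dual of the contravariant Dieudonn\'e module of $A_z[p^\infty]$. It carries canonical tensors, which correspond to the $s_\alpha$ under the crystalline comparison isomorphism for every lift of $z$ \cite[Section 1.3]{KMPS}. In particular they are compatible with Galois conjugation of $z$. There is a tensor-preserving isomorphism $V_p\otimes\zpbr\simeq\D_z$ \cite[Section 2.5]{HK}. It turns Frobenius into $b_z\sigma$, with $[b_z]\in B(G,\{\mu^{-1}\})$.

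Let $\gamma$ be a self-quasi-isogeny of $A_z$ that preserves the \'etale and crystalline tensors, so that it defines elements of $G(\afp)$ and $G(\qpbr)$. By \cite[Lemma 2.2.8]{KMPS}, their images under $\nu$ come from a single element $\nu(\gamma)\in\gab(\Q)$.

\subsubsection{Connected components}\label{Sec:Components}
By \cite[Corollary 4.6.26]{KisinPappas}, \cite[Corollary 4.1.11]{MP} and \cite[Theorem 5.17]{Milne}, there are Hecke-equivariant bijections
\[
\pi_0(\shk)\simeq\pi_0(\mathbf{Sh}_{K,\qbar})\simeq\gab(\Q)^{\dagger}\backslash\gab(\af)/\nu(K).
\]
The first is given by reduction, and $\gab(\Q)^\dagger$ is a subgroup of $\gab(\Q)$. It follows that $\gder(\afp)$ acts trivially on $\pi_0(\sh)$. For data of Hodge type, $\gab(\Q)$ is discrete in $\gab(\af)$. Since $K^p$ is neat, we get
\begin{equation}\label{Eq:Neat}
\gab(\Q)\cap\bigl(\nu(K^p)\times\gab(\zp)\bigr)=1.
\end{equation}

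\subsection{Igusa varieties}\label{Sec:Igusa}
Fix $x\in\sh(\ovfp)$ and a trivialisation of $\D_x$ as above, and put $b=b_x$ and $\X=A_x[p^\infty]$. The central leaf $C_{K^p}\subset\shk$ is the locus where $A_z[p^\infty]$ is isomorphic to $\X$ compatibly with the tensors. It is smooth \cite[Corollary 5.3.1]{Kim}.

The group $J_b$ is the $\qp$-form of the centraliser in $G_{\qpbr}$ of the Newton cocharacter $\nu_b$ whose Frobenius is $\sigma_b=\operatorname{int}(b)\circ\sigma$. Its $\qp$-points are the tensor-preserving self-quasi-isogenies of $\X$, and $\nu$ restricts to a map $J_b\to\gab_{\qp}$. We set
\[
J=J_b(\qp),\qquad J'=J\cap\ker\nu,\qquad J''=J\cap\nu^{-1}(\gab(\zp)),\qquad H=J\cap\mathcal{G}(\zpbr),\qquad H'=H\cap J'.
\]
Since $\mathcal{G}$ has connected fibres, it maps to the connected N\'eron model of $\gab_{\qp}$. Hence $J''$ contains $H$, and also the intersection of $J$ with any $G(\qpbr)$-conjugate of $\mathcal{G}(\zpbr)$.

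The Igusa variety $\igk$ of \cite[Section 5]{HK} is a pro-\'etale $H$-torsor over the perfection of $C_{K^p}$. Its $\ovfp$-points are the pairs $(z,f)$ with $f:\X\to A_z[p^\infty]$ a tensor-preserving isomorphism. The limit $\ig=\varprojlim_{K^p}\igk$ is a torsor under $K^p\times H$, and this action extends to a right action of $G(\afp)\times J$. The induced action on the profinite set $\pi_0(\ig)$ is continuous, because the open subgroup $K^p\times H$ acts continuously.

To describe the action, attach to $(z,f)\in\ig(\ovfp)$ the \emph{triple} $(A_z,\eta_z,f)$, taken up to quasi-isogenies that respect the polarisation up to $\Q^\times$. A point is determined by its triple, and
\begin{equation}\label{Eq:Action}
(A,\eta,f)\cdot(g,j)=(A,\eta g,fj).
\end{equation}
In the Siegel case this is \cite[Lemma 4.3.4]{CS}. The general case follows, because $z$ is determined by its Siegel image and its crystalline tensors \cite[Corollary 6.3]{Zhou}, and $f$ determines these tensors.

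\subsection{The product formula}\label{Sec:Product}
Let $\xmub$ be the affine Deligne--Lusztig variety of \cite[Section 4.2]{HK}. Its points form a subset of $G(\qpbr)/\mathcal{G}(\zpbr)$, and we regard them as lattices in $V\otimes\qpbr=\D_x[1/p]$. Hamacher and Kim \cite[Theorem 5.2.6]{HK} construct a morphism
\[
\pi_\infty:\ig\times\xmub\to\sh
\]
whose fibre at $z$ parametrises the tensor-preserving quasi-isogenies $\rho:\X\dashrightarrow A_z[p^\infty]$. (Their Axiom A holds by \cite[Theorem 2]{vH}.) Explicitly, $\rho$ corresponds to the pair $(\tilde z,y)$ where
\begin{equation}\label{Eq:Product}
\tilde z\text{ has triple }(A_z,\eta_z,\rho)\qquad\text{and}\qquad y=\rho^{-1}(\D_z).
\end{equation}
For fixed $y$, the map $\pi_\infty(-,y)$ is therefore the Igusa cover of a central leaf, with deck group the stabiliser $H_y\subset J''$ of $y$. Every leaf in the Newton stratum of $[b]$ arises in this way, and $y=1$ gives $C_{K^p}$.

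Let $c_y:\pi_0(\igk)\to\pi_0(\shk)$ be induced by $\pi_\infty(-,y)$. For each $\tilde z$, the map $\pi_\infty(\tilde z,-)$ is the Rapoport--Zink uniformisation map \cite[Lemma 5.2.5]{HK}. Its effect on components is computed in \cite[Proposition 3.4.5]{vH}:
\begin{equation}\label{Eq:Translate}
c_y=\kappa(y)\circ c_1.
\end{equation}
Here $\kappa(y)\in\pi_1(G)_I^\sigma\simeq\gab(\qp)/\nu(K_p)$ is the Kottwitz invariant of $y$, acting on $\pi_0(\shk)$ by translation. We use only that it is a permutation depending on $y$ alone.

\subsection{Distinguished central leaves}
Let $T_0\subset G_{\qp}$ be the centraliser of a maximal split torus whose apartment contains the vertex of $K_p$. A leaf is \emph{distinguished} if $b$ can be chosen to represent a $\sigma$-straight element of the admissible set in the Iwahori--Weyl group of $T_0$. All that matters below is that such a $b$ normalises $T_{0,\qpbr}$.

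\begin{Assump}\label{Assump}
The Newton stratum of $[b]$ contains a distinguished leaf $C_{K^p}$ such that $\pi_0(C_{K^p})\to\pi_0(\shk)$ is bijective for all $K^p$.
\end{Assump}

\begin{Rem}\label{Rem:Assump}
Every Newton stratum contains a distinguished leaf that is an EKOR stratum (an Ekedahl--Oort stratum, at hyperspecial level); see \cite[Theorem 1.3.5 and Corollary 3.4.14]{SYZ}. Suppose that $[b]$ is non-basic in each $\Q$-simple factor of the adjoint group. Then Assumption \ref{Assump} is implied by \cite[Assumption 3.1.2]{vHX}, which asks the same of every distinguished leaf. If $G_{\qp}$ is unramified or $\mathbf{Sh}_K$ is proper, it holds by van Hoften's theorem that such an EKOR stratum has the same components as $\shk$ \cite[Theorems 4 and 4.5.2]{vH}.
\end{Rem}

\textbf{From now on Assumption \ref{Assump} is in force, $x$ lies on the leaf that it provides, and $b$ normalises $T_{0,\qpbr}$.} In particular the maps $c_1$ and $\pi_0(\ig)\to\pi_0(\sh)$ are surjective, and their fibres are the $H$-orbits.

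\begin{Lem}\label{Lem:Onto}
We have $\nu(H)=\gab(\zp)$, and hence $J''=HJ'$.
\end{Lem}
\begin{proof}
For a torus $D$, let $D^0$ be the group of $\zpbr$-points of its connected N\'eron model. It is the kernel of the surjective Kottwitz homomorphism $D(\qpbr)\to X_*(D)_I$ \cite[Chapter 11]{KalethaPrasad}. Put $T_0'=T_0\cap\gder$. The simple coroots form a basis of $X_*(T_0')$ that is permuted by $I$. So $X_*(T_0')_I$ is torsion-free, and it therefore injects into $X_*(T_0)_I$. As $T_0(\qpbr)\to\gab(\qpbr)$ is onto, the snake lemma gives an exact sequence
\[
1\to (T_0')^0\to T_0^0\to(\gab)^0\to1.
\]
Now $\sigma_b$ is the Frobenius of an unramified twist of $T_0'$, so $\sigma_b-1$ is surjective on $(T_0')^0$ by Lang's theorem. Thus the $\sigma_b$-invariants of $T_0^0$ map onto $\gab(\zp)$. They lie in $H$, because $T_0^0\subset\mathcal{G}(\zpbr)$.
\end{proof}

\section{Geometric monodromy}\label{Sec:Monodromy}
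\subsection{\texorpdfstring{$\ell$}{l}-adic monodromy}
Let $\Sigma$ be the finite set of primes $\ell\neq p$ at which $G$ is not quasi-split. For $g\in G(\afp)$, write $g_\Sigma$ for its component in $G(\Q_\Sigma)=\prod_{\ell\in\Sigma}G(\ql)$. The next argument goes back to Chai \cite{Chai}, and it also appears in \cite[Lemma 3.1.6]{vHX}.

\begin{Lem}\label{Lem:Hecke}
Every $g\in\gder(\afp)$ with $g_\Sigma=1$ acts trivially on $\pi_0(\ig)$.
\end{Lem}
\begin{proof}
By continuity, it suffices to treat $\gder(\ql)$ for a single prime $\ell\notin\Sigma\cup\{p\}$. This group is generated by unipotent elements \cite[Theorem 7.6]{PR}, hence by divisible subgroups, so it acts trivially on any finite set. Let $Z\in\pi_0(\ig)$. The orbit $ZH$ is a fibre over $\pi_0(\sh)$, so $\gder(\ql)$ preserves it by Section \ref{Sec:Components}. It acts trivially on the finite set $ZH/U$ for each open subgroup $U\subset H$, and therefore fixes $Z$.
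\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic monodromy}
Frobenius elements give the upper bound.

\begin{Prop}\label{Prop:Upper}
The stabiliser in $H$ of a connected component of $\igk$ is contained in $H'$.
\end{Prop}
\begin{proof}
Choose a finite field $\F_q$ over which $\shk$ and the image of $x$ are defined. Then $\X$ and its tensors are defined over $\F_q$, and hence so are $C_{K^p}$ and $\igk$. Let $z\in C_{K^p}(\F_{q^n})$, and let $\varphi_z$ and $\varphi_x$ be the $q^n$-Frobenius endomorphisms of $A_z$ and $A_x$. They preserve all tensors. Away from $p$ they act through $K^p$, because the level structures are rational. The Galois conjugate of a point $(z,f)\in\igk(\ovfp)$ by the $q^n$-Frobenius is
\[
(z,\varphi_zf\varphi_x^{-1})=(z,fh),\qquad\text{where }h=(f^{-1}\varphi_zf)\,\varphi_x^{-1}\in H.
\]
Taking $z=x$ and $n=1$ shows that Frobenius acts on $H$ as conjugation by an element of $J$, and so acts trivially on $H/H'$. Therefore $\igk/H'$ is defined over $\F_q$ as a torsor under $H/H'$, and its Frobenius element at $z$ is the class of $h$.

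By Section \ref{Sec:Tensors}, the element $\nu(h)\in\gab(\zp)$ is the rational point $\nu(\varphi_z)\nu(\varphi_x)^{-1}$, which lies in $\nu(K^p)$ away from $p$. So $\nu(h)=1$ by \eqref{Eq:Neat}, and all Frobenius elements are trivial. Since $C_{K^p}$ is smooth, the Chebotarev density theorem \cite[Theorem 7]{SerreZeta} shows that the torsor $\igk/H'$ is trivial. A trivialisation gives an $H$-equivariant map $\pi_0(\igk)\to H/H'$, which proves the claim.
\end{proof}

\section{Group theory}\label{Sec:Group}
We will use Jordan's theorem twice: \emph{a subgroup of a finite group that meets every conjugacy class is the whole group.} Indeed, a subgroup of index $n>1$ has at most $n$ conjugates, and they share the identity, so they cannot cover the group. See \cite{SerreJordan} for its history and its classical uses.

\subsection{Maximal tori of \texorpdfstring{$J_b$}{Jb}}
Recall from \cite{KottwitzI,KottwitzII} that a class in $B(G)$ is determined by its Newton point and its Kottwitz invariant in $\pi_1(G)_\Gamma$. For a torus $T$, the Kottwitz invariant is a bijection $\kappa_T:B(T)\to X_*(T)_\Gamma$, and the Newton point is its Galois average.

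We also need a fact about cocharacters \cite[Corollary 1.1.17]{KMPS}. Because $G_{\qp}$ is quasi-split, $\mu$ is minuscule and $[b]\in B(G,\{\mu^{-1}\})$, every maximal torus $T\subset J_b$ has a cocharacter $\mu_T$ that lies in $\{\mu\}$ as a cocharacter of $G$ and has Galois average $-\nu_b$.

A \emph{local pair} $(T_p,\mu_p)$ is a maximal torus $T_p\subset G_{\qp}$ together with a cocharacter $\mu_p\in X_*(T_p)$ in the class $\{\mu\}$.

\begin{Lem}\label{Lem:Local}
Let $T\subset J_b$ be a maximal torus. There are a local pair $(T_p,\mu_p)$ and an element $u\in G(\qpbr)$ such that:
\begin{enumerate}
\item the map $s\mapsto u^{-1}su$ is an isomorphism $T\to T_p$ defined over $\qp$;
\item the element $t_p=u^{-1}b\sigma(u)$ lies in $T_p(\qpbr)$, and $\kappa_{T_p}(t_p)=-\mu_p$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $t\in T(\qpbr)\subset G(\qpbr)$ with $\kappa_T(t)=-\mu_T$. Its Newton point in $T$ is $\nu_b$. After changing $t$ within its class, we may assume that $t\,\sigma_b(t)\cdots\sigma_b^{n-1}(t)=(n\nu_b)(p)$ for some $n\geq1$. Then
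\[
(t^{-1}b\sigma)^n=(n\nu_b)(p)^{-1}(b\sigma)^n,
\]
so $t^{-1}b$ has trivial Newton point. Its Kottwitz invariant vanishes too, since $t$ and $b$ both map to the class of $-\mu$ in $\pi_1(G)_\Gamma$. Hence $t^{-1}b=u\sigma(u)^{-1}$ for some $u\in G(\qpbr)$. For $s\in T(\qpbr)$ we find
\[
\sigma(u^{-1}su)=u^{-1}t^{-1}\sigma_b(s)\,t\,u=u^{-1}\sigma_b(s)u.
\]
This gives (1) with $T_p=u^{-1}Tu$. Moreover $u^{-1}b\sigma(u)=u^{-1}tu$, which gives (2) with $\mu_p=u^{-1}\mu_Tu$.
\end{proof}

\subsection{Weak approximation}
The next lemma is standard for unramified groups. Its last paragraph is what allows tame ramification.

\begin{Lem}\label{Lem:Approx}
Let $S$ be a finite set of places containing $p$ and $\infty$. Let $g\in\prod_{v\in S}G(\Q_v)$ satisfy $\nu(g_p)\in\gab(\zp)$ and $\nu(g_v)=1$ for $v\neq p$. Then $g$ lies in the closure of $G(\Q)$. If $\nu(g_p)=1$, it lies in the closure of $\gder(\Q)$.
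\end{Lem}
\begin{proof}
The last claim is weak approximation for simply connected groups \cite[Theorem 7.8]{PR}. Put $D=\gab$, and let $B$ be the group of those $d\in D(\qp)$ for which $(d,1,\dots,1)$ lies in the closure of $D(\Q)$. It suffices to show that $\gab(\zp)\subset B$. Indeed, $\nu$ is open, so for a small open neighbourhood $U$ of $g$ there is then a point of $D(\Q)$ in $\nu(U)$. By the Hasse principle \cite[Theorem 6.6]{PR} it lifts to some $\gamma\in G(\Q)$, and $\gamma\gder(\Q)$ meets $U$ by the last claim.

Let $L/\qp$ be finite and let $\lambda$ be a cocharacter of $D$ defined over $L$. It is defined over a number field $F$ that is dense in $L$. Applying $N_{F/\Q}\circ\lambda$ to weak approximation for $F^\times$ shows that $N_{L/\qp}\lambda(L^\times)\subset B$. Thus $B$ contains $N_{L/\qp}A(L)$ for every split subtorus $A\subset D_L$.

Let $L_1$ be a tame Galois splitting field of $D_{\qp}$, let $L_0$ be its maximal unramified subfield, and let $A$ be the maximal split subtorus of $D_{L_0}$. Let $\mathcal{D}$ be the connected N\'eron model of $D_{\qp}$. Over $\mathcal{O}_{L_0}$, its special fibre is the product of the reduction of $A$ and a unipotent group \cite[Appendix B]{KalethaPrasad}. So $\mathcal{D}(\mathcal{O}_{L_0})$ is generated by $A(\mathcal{O}_{L_0})$ and a pro-$p$ group. The elements of the latter are $[L_1:L_0]$-th powers, hence norms from $D(L_1)$. It follows that $B$ contains $N_{L_0/\qp}\mathcal{D}(\mathcal{O}_{L_0})$, which is $\gab(\zp)$ by Lang's theorem.
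\end{proof}

\section{Constructing fixed points}\label{Sec:Fixed}
The goal of this section is the following result.

\begin{Prop}\label{Prop:Fixed}
Let $Y$ be a connected component of $\shk$ and let $j\in J''$. There are elements $(g,j_1)\in G(\afp)\times J$, with $(g_\Sigma,j_1)$ arbitrarily close to $(1,j)$, each of which fixes a point of $\ig(\ovfp)$ above $Y$. If $j\in J'$, we can take $g\in\gder(\afp)$.
\end{Prop}

\subsection{Reduction of special points}
By a \emph{special point} we mean a tuple $(\mathscr{T},h,a,\iota)$, where $\mathscr{T}\subset G$ is a maximal torus, $h\in X$ factors through $\mathscr{T}_\R$, $a\in G(\af)$, and $\iota:\qbar\to\qpbar$ agrees with $\iota_0$ on $E$. The abelian variety $A$ at the algebraic point $[h,a]$ has complex multiplication, so this point reduces along $\iota$ to some $z\in\sh(\ovfp)$. Each $\gamma\in\mathscr{T}(\Q)$ is a self-quasi-isogeny of $A$, and hence of $A_z$, and $\eta_z^{-1}\gamma\eta_z=(a^p)^{-1}\gamma a^p$. The \emph{type} of the special point is the local pair
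\[
\bigl(a_p^{-1}\mathscr{T}_{\qp}a_p,\ a_p^{-1}\iota(\mu_h)a_p\bigr).
\]
The theory of complex multiplication shows that the type determines the Dieudonn\'e module.

\begin{Lem}\label{Lem:CM}
Let $(T_p,\mu_p)$ be a local pair, and let $t_p\in T_p(\qpbr)$ satisfy $\kappa_{T_p}(t_p)=-\mu_p$. There is a lattice $\Lambda\subset V\otimes\qpbr$ with the following property. For every special point of type $(T_p,\mu_p)$, with reduction $z$, there is a tensor-preserving isomorphism of isocrystals
\[
\beta:(V\otimes\qpbr,\,t_p\sigma)\to\D_z[1/p]
\]
such that $\beta(\Lambda)=\D_z$ and $\beta^{-1}\gamma\beta=a_p^{-1}\gamma a_p$ for all $\gamma\in\mathscr{T}(\Q)$.
\end{Lem}
\begin{proof}
Use $a_p$ to identify $V_p$ with the $p$-adic Tate module of $A$. This respects the tensors, and $\gamma$ acts as $a_p^{-1}\gamma a_p$. Let $L/\qp$ be a sufficiently large finite extension. By the main theorem of complex multiplication \cite[Sections 11 and 12]{Milne}, the inertia group of $L$ acts on $V_p$ through
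\[
r:I_L\to\mathcal{O}_L^\times\xrightarrow{\ N_{L/\qp}\circ\mu_p\ }T_p(\qp),
\]
where the first map is given by local class field theory, suitably normalised. Up to enlarging $L$, this depends only on the type.

Applying $D_{\mathrm{cris}}$ to the composites of $r$ with the representations of $T_p$ gives an isocrystal with $T_p$-structure over $\ovfp$. Its Kottwitz invariant is $-\mu_p$ \cite[Propositions 1.20 and 1.21]{RZ}. We may therefore fix, once and for all, an isomorphism to it from the one defined by $t_p$. Evaluating on $V$ gives $\beta$. By functoriality, $\beta$ respects the tensors and the action of $T_p(\qp)$. Finally, by Tate's theorem \cite[Theorem 4]{Tate} the Galois lattice $V_p$ determines the $p$-divisible group of $A$ over the integers of $L\qpbr$. So $\Lambda=\beta^{-1}(\D_z)$ does not depend on the special point.
\end{proof}

\subsection{Special points of a given type}
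Special points with prescribed behaviour at $p$ are constructed in \cite{LR}, \cite{Lee} and \cite[Proposition 1.2.5]{KMPS}. We need a rational point of the torus as well, so we choose that point first and let the torus be its centraliser. The use of auxiliary primes to make the Galois group of a torus large is taken from Prasad and Rapinchuk \cite{PrasadRapinchuk}.

\begin{Lem}\label{Lem:Global}
Let $(T_p,\mu_p)$ be a local pair, and let $\delta\in T_p(\qp)$ be regular in $G$ with $\nu(\delta)\in\gab(\zp)$. Let $Y'$ be a connected component of $\shk$. There are a special point $(\mathscr{T},h,a,\iota)$ of type $(T_p,\mu_p)$ whose reduction lies above $Y'$, and an element $\gamma\in\mathscr{T}(\Q)$, such that $a^{-1}\gamma a$ is as close as we like to $\delta$ at $p$ and to $1$ at $\Sigma$. If $\nu(\delta)=1$, we can take $\gamma\in\gder(\Q)$.
\end{Lem}
\begin{proof}
Choose a complex point $[h_0,a]$ on the component of $\mathbf{Sh}_{K,\qbar}$ corresponding to $Y'$, and a maximal torus $T_\infty\subset G_\R$ through which $h_0$ factors. Let $F\supset E$ be a number field that splits $G$ and over which this component is defined, and let $W$ be the Weyl group of $G_F$. For each conjugacy class of $W$, choose a different prime $\ell\notin\Sigma\cup\{p\}$ with an embedding $F\to\ql$. Choose also an unramified maximal torus $T_\ell$ of the split group $G_{\ql}$ on whose cocharacters Frobenius acts through that class. (Such a torus exists over $\F_\ell$ by Lang's theorem, and it lifts.)

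By Lemma \ref{Lem:Approx} there is a $\gamma\in G(\Q)$, lying in $\gder(\Q)$ if $\nu(\delta)=1$, which is close
\begin{itemize}
\item to $a_p\delta a_p^{-1}$ at $p$, and to $1$ at $\Sigma$;
\item to a chosen regular element of $(T_v\cap\gder)(\Q_v)$, for $v=\infty$ and for each auxiliary prime $v=\ell$.
\end{itemize}
Let $\mathscr{T}$ be the centraliser of $\gamma$, which is a maximal torus. For $v\in\{p,\infty,\ell\}$, the conjugation map $G(\Q_v)\times T_v(\Q_v)\to G(\Q_v)$ is a submersion at $(1,s)$ when $s$ is regular. So there are elements $k_v\in G(\Q_v)$ close to $1$ with
\[
\mathscr{T}_{\qp}=a_pk_pT_p(a_pk_p)^{-1},\qquad \mathscr{T}_{\R}=k_\infty T_\infty k_\infty^{-1},\qquad\mathscr{T}_{\ql}=k_\ell T_\ell k_\ell^{-1}.
\]
Replace $a_p$ by $a_pk_p$ and put $h=k_\infty h_0k_\infty^{-1}$. Then $h$ factors through $\mathscr{T}_\R$, and $[h,a]$ still lies on the chosen component.

It remains to choose $\iota$. Since $G_F$ is split, $\gal(\qbar/F)$ acts on $X_*(\mathscr{T})$ through a subgroup of $W$. The auxiliary primes show that this subgroup meets every conjugacy class, so it equals $W$ by Jordan's theorem. The cocharacters $\iota_0(\mu_h)$ and $a_p\mu_pa_p^{-1}$ of $\mathscr{T}$ both lie in $\{\mu\}$, so they are conjugate under $W$. Hence $\iota_0(\tau\mu_h)=a_p\mu_pa_p^{-1}$ for some $\tau\in\gal(\qbar/F)$. With $\iota=\iota_0\circ\tau$ the type is $(T_p,\mu_p)$. The reduction lies above $Y'$, because $\tau$ preserves the chosen component.
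\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Fixed}]
The group $J_b$ and the kernel of $\nu$ on it are forms of Levi subgroups of $G$ and $\gder$. So the elements that are regular semisimple in $G$ are dense in both $J''$ and $J'$, and we may assume that $j$ is one of them. Apply Lemma \ref{Lem:Local} to the maximal torus $T\subset J_b$ containing $j$, to obtain $(T_p,\mu_p)$, $u$ and $t_p$. Let $\Lambda$ be the lattice of Lemma \ref{Lem:CM}, and put $y=u\Lambda$ and $\delta=u^{-1}ju$.

Let $Y'$ be any component of $\shk$. Take a special point and an element $\gamma$ as in Lemma \ref{Lem:Global}, and let $z$ and $\beta$ be as in Lemma \ref{Lem:CM}. The element $u$ is an isomorphism from $(V\otimes\qpbr,t_p\sigma)$ to $(V\otimes\qpbr,b\sigma)$. So $\rho=\beta u^{-1}$ is a tensor-preserving quasi-isogeny $\X\dashrightarrow A_z[p^\infty]$, and $\rho^{-1}(\D_z)=y$. By \eqref{Eq:Product}, there is a point $\tilde z\in\ig(\ovfp)$ with triple $(A_z,\eta_z,\rho)$ and with $\pi_\infty(\tilde z,y)=z$. Put
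\[
g=\eta_z^{-1}\gamma\eta_z=(a^p)^{-1}\gamma a^p,\qquad j_1=\rho^{-1}\gamma\rho=u\,(a_p^{-1}\gamma a_p)\,u^{-1}\in T(\qp).
\]
Then $(g_\Sigma,j_1)$ is close to $(1,j)$, and $g\in\gder(\afp)$ if $j\in J'$. The quasi-isogeny $\gamma$ identifies $(A_z,\eta_z,\rho)$ with $(A_z,\eta_zg,\rho j_1)$. So $(g,j_1)$ fixes $\tilde z$, by \eqref{Eq:Action}.

By \eqref{Eq:Translate}, the point $\tilde z$ lies above $\kappa(y)^{-1}Y'$. Since $y$ was chosen before $Y'$, we may take $Y'=\kappa(y)Y$.
\end{proof}

\section{Main theorems}\label{Sec:Main}
We keep the hypotheses from the start of Section \ref{Sec:Notation}. By Remark \ref{Rem:Assump}, the following result contains \cite[Theorem 6.0.4]{vHX}.

\begin{Thm}\label{Thm:Main2}
Suppose that Assumption \ref{Assump} holds. Then $J'$ acts trivially on $\pi_0(\ig)$. For every $y\in\xmub(\ovfp)$, the map
\[
c_y:\pi_0(\igk)\to\pi_0(\shk)
\]
is surjective, the group $J''$ preserves its fibres, and $J''/J'=\gab(\zp)$ acts simply transitively on each of them.
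\end{Thm}
\begin{proof}
Fix a connected component $Y$ of $\shk$, and let $\Pi\subset\pi_0(\ig)$ be the compact set of components above $Y$. By Assumption \ref{Assump}, it is a single orbit of $K^p\times H$.

\smallskip
\textbf{Step 1: For every $Z\in\Pi$, the closure of $Z\cdot G(\afp)$ contains $\Pi$.} Consider the subgroup
\[
N_Z=\{h\in H:\ (g,h)\text{ fixes }Z\text{ for some }g\in G(\afp)\}.
\]
As $Z'$ runs through $\Pi$, the groups $N_{Z'}$ run through the $H$-conjugates of $N_Z$. Their union is dense in $H$, by Proposition \ref{Prop:Fixed} and because $H$ is open in $J$. So the image of $N_Z$ in any finite continuous quotient of $H$ meets every conjugacy class. By Jordan's theorem, $N_Z$ is dense in $H$. Since $ZN_Z\subset Z\cdot G(\afp)$, the closure of $Z\cdot G(\afp)$ contains $ZH$. It is stable under $K^p$, so it contains $\Pi$.

\smallskip
\textbf{Step 2: The group $J'$ acts trivially.} Let $j\in J'$. Proposition \ref{Prop:Fixed} gives components $Z_n\in\Pi$ and elements $(g_n,j_n)\in\gder(\afp)\times J$ fixing $Z_n$, with $(g_{n,\Sigma},j_n)\to(1,j)$. By Lemma \ref{Lem:Hecke}, the element $(g_{n,\Sigma},j_n)$ also fixes $Z_n$. Hence $j$ fixes any cluster point $Z\in\Pi$ of the sequence $(Z_n)$. The fixed locus of $j$ in $\pi_0(\ig)$ is closed and stable under $G(\afp)$, so it contains $\Pi$ by Step 1. This holds for every $Y$.

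\smallskip
\textbf{Step 3: The fibres.} The map $c_1$ is surjective, and its fibres are the $H$-orbits in $\pi_0(\igk)$. The same is true of $c_y$, by \eqref{Eq:Translate}. By Step 2 and Proposition \ref{Prop:Upper}, the stabiliser in $H$ of each component is exactly $H'$. Finally $J''$ acts through $J''/J'$, which equals $H/H'=\gab(\zp)$ by Lemma \ref{Lem:Onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Here $G_{\qp}$ is unramified, the adjoint group is $\Q$-simple and $[b]$ is not basic. So Assumption \ref{Assump} holds by Remark \ref{Rem:Assump}. By Section \ref{Sec:Product}, the Igusa cover of the given leaf $C$ is $\pi_\infty(-,y)$ for some $y$, with $H_C=H_y\subset J''$. Now apply Theorem \ref{Thm:Main2}.
\end{proof}

\begin{Rem}
Van Hoften and Xiao deduce from their theorem a description of the irreducible components of Newton strata \cite[Theorems 2 and 6.0.7]{vHX}. The hypothesis on compact factors enters that deduction only through their Theorem 6.0.4, so Theorem \ref{Thm:Main2} removes it there as well.
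\end{Rem}

\end{document}
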